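\documentclass[twocolumn]{autart}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\def\dref#1{(\ref{#1})}

\begin{document}

\begin{frontmatter}

\title{Robust Consensus over Directed Switching Graphs: An Exact Solvability Condition and a Fully Distributed Protocol Attaining It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when linear agents subject to heterogeneous uncertainties can reach robust consensus over directed switching graphs. Every shift-invariant class of clocked switching signals is assigned a combinatorial quantity, called its consensus capacity. It is shown that some distributed protocol achieves robust consensus if and only if the agents are stabilizable and their spectral abscissa is strictly less than the capacity. Necessity holds for all deterministic protocols based on relative information, whatever their gains, memory and communication, and comes with an error bound that diverges at the threshold. Sufficiency is proved with a single adaptive protocol, which is designed from the agent dynamics and the clock period alone. It therefore succeeds on every class for which a protocol could be designed with full knowledge of that class. For $N$ agents whose graphs jointly contain a spanning tree over every interval of length $T$, the critical abscissa for short dwell times lies between $\ln 2/((N-1)T)$ and $\ln 2/((N-2)T)$. Every abscissa below the first value is handled by a simple protocol that uses neither messages nor labels. The capacity also governs uniform consensus under state-dependent matching uncertainties with unknown bounds.
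\end{abstract}

\end{frontmatter}

\section{Introduction}

Consensus underlies most tasks in cooperative control, from formation keeping to distributed estimation. In applications, the agents are perturbed in different ways, their links are one-directional and intermittent, and none of them knows the network. A basic question is which agents can be kept in agreement over which networks, and how much is lost when the design may not use global information.

For fixed graphs the answer is well understood. Li, Duan and Lewis \cite{LDL} show that stabilizable agents with heterogeneous matching uncertainties can be brought to approximate consensus by fully distributed adaptive protocols, provided the graph, or its follower subgraph, is undirected. They leave general directed and switching graphs as an open direction. Fully distributed protocols for fixed directed graphs are given in \cite{LWDR}.

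For switching graphs, single integrators reach consensus if the union of the graphs over every interval of some fixed length has a spanning tree \cite{JLM,RB,Mor}. Agents without exponentially unstable modes are treated in \cite{SS,SH}. Sufficiently weak unstable modes are allowed in \cite{QY} for fully actuated agents. Further sufficient conditions, which compare the instability with a contraction rate of a linear protocol, appear in \cite{WZF,LH,CLH}. When information comes from fixed source nodes, arbitrarily unstable processes can be estimated by exploiting its age \cite{MRBS}. These results leave open whether a restriction on the instability is a feature of the chosen protocol or of the network, and what the true restriction is.

This paper answers that question. We define the consensus capacity $\mathcal{C}(\mathcal{S})$ of a class $\mathcal{S}$ of switching signals in terms of the graphs alone, and prove that robust consensus of stabilizable agents is achievable exactly when
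$$\max\{{\rm Re}\,\lambda:\lambda\text{ is an eigenvalue of }A\}<\mathcal{C}(\mathcal{S}).$$
At or above the threshold, arbitrarily small matched disturbances defeat every protocol. Below it, one fully distributed protocol works for all network sizes and all classes at once. Thus global information never enlarges the set of solvable problems. For the usual joint spanning tree condition, we locate the threshold within the factor $(N-1)/(N-2)$ and give a nearly optimal protocol without communication. Finally, we treat the state-dependent uncertainties of \cite{LDL}.

The closest related works are in distributed computing, and concern agreement on constant, exactly known values. The amortized midpoint algorithm of \cite{CFN} halves the disagreement every $N-1$ rounds on rooted graphs, and \cite{FNS} proves that no algorithm can halve it faster than every $N-2$ rounds. Section 4 adapts both ideas. Chains of indistinguishable executions are a classical tool in that field \cite{Fek,HS}, and the role of a common source of information in exact agreement is studied in \cite{NSW}. Our results go beyond these works in three respects. First, the condition is exact for every class, whereas the bound of \cite{FNS} for general network models has no matching algorithm there. Second, the agents are unstable, persistently disturbed and limited to relative measurements. Settling the critical case then requires an argument that accumulates disturbances injected at all times. Third, and most importantly, the threshold of every class is attained without knowing the class.

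Section 2 introduces the capacity. Section 3 proves the solvability condition and constructs the fully distributed protocol. Jointly rooted graphs are studied in Section 4, and state-dependent uncertainties in Section 5. Section 6 gives two examples, and Section 7 concludes.

\section{Notation and Graph Theory}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, and use the same symbols for the induced matrix norms. The Kronecker product is $\otimes$, the pseudoinverse of $X$ is $X^\dagger$, and $\mathbf{1}$ is the vector of ones. The oscillation of a finite family of numbers is its maximum minus its minimum.

Graphs are directed and have nodes $1,\dots,N$, where $N\geq2$. If $j\to i$ is an edge, then $j$ is a neighbor of $i$ and $a_{ij}=1$; otherwise $a_{ij}=0$. The Laplacian has entries $\mathcal{L}_{ii}=\sum_{j\neq i}a_{ij}$ and $\mathcal{L}_{ij}=-a_{ij}$ for $j\ne i$. A graph is \emph{rooted} if it contains a directed spanning tree. Equivalently, any two nodes are reachable from a common node.

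{\bf Lemma 1} \cite{RB}~The Laplacian of a rooted graph, with any positive edge weights, has kernel ${\rm span}\{\mathbf{1}\}$.

{\bf Lemma 2} \cite{CMA,CFN}~Let $\mathcal{H}_1,\dots,\mathcal{H}_{N-1}$ be rooted. Then any two nodes can be reached from a common node in $N-1$ moves, where the $r$-th move either stays in place or follows an edge of $\mathcal{H}_r$.

\subsection{Switching Signals and Views}

Fix a clock period $h>0$, and call $[kh,(k+1)h)$ slot $k$. A \emph{signal} is a sequence $\sigma=(\mathcal{G}(0),\mathcal{G}(1),\dots)$, where $\mathcal{G}(k)$ is the graph during slot $k$. A \emph{network class} $\mathcal{S}$ is a nonempty set of signals on $N$ nodes that is closed under deleting the first graph. Arbitrary switching within a family, dwell time constraints and joint connectivity all define network classes. So does any single signal together with its shifts.

Information may be relayed along any path within a slot. Accordingly, let $\mathcal{G}_i(k)$ be the subgraph of $\mathcal{G}(k)$ induced by $i$ and all nodes having a path to $i$. The pair $(i,k)$ is called an \emph{event} at time $k$; it stands for agent $i$ at the instant $kh$. The \emph{parents} of $(i,k+1)$ are the events $(j,k)$ with $j$ a node of $\mathcal{G}_i(k)$. The \emph{ancestors} of an event are the event itself, its parents, their parents, and so on.

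The \emph{$L$-step view} of an event at time $k\geq L$ records what the agent can know about the last $L$ graphs. The $0$-step view of $(i,k)$ is the label $i$. The $(L+1)$-step view of $(i,k+1)$ consists of $i$, the graph $\mathcal{G}_i(k)$, and the $L$-step views of the parents. We call $i$ the owner of the view. Absolute time is not recorded, so there are finitely many $L$-step views. The \emph{origin} $O(v)$ of the $L$-step view $v$ of $(i,k)$ is the set of all $j$ such that $(j,k-L)$ is an ancestor of $(i,k)$. It is determined by $v$ and contains $i$.

{\bf Remark 1}~In a sampled network, links are used only at the instants $kh$, and data travel one hop per slot. This case is covered by letting $\mathcal{G}_i(k)$ consist of $i$, its neighbors and the edges entering $i$. Sections 2, 3 and 5 then hold with the same proofs.

\subsection{Consensus Capacity}

Let $\Gamma_L$ be the undirected graph whose vertices are the $L$-step views of the events $(i,L)$ under the signals in $\mathcal{S}$. Two views are adjacent if one signal produces both; in particular, every vertex has a loop. By shift invariance, the $L$-step views of any two simultaneous events are adjacent in $\Gamma_L$.

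A walk $v_0,\dots,v_m$ is called a \emph{chain} of length $m$. It is \emph{split} if $O(v_0)\cap\dots\cap O(v_m)=\emptyset$. Let $D_L$ be the least length of a split chain in $\Gamma_L$, with $D_L=\infty$ if there is none. Then $D_L\geq1$ and $D_0=1$. The \emph{consensus capacity} of $\mathcal{S}$ is
\begin{equation}\label{cap}
\mathcal{C}(\mathcal{S})=\sup_{L\geq1}\frac{\ln D_L}{Lh}\in[0,\infty].
\end{equation}

For a chain $v_0,\dots,v_m$ in $\Gamma_k$ and $0\leq s\leq k$, let $I_r(s)$ be the set of all $j$ such that $(j,s)$ is an ancestor of the event at time $k$ whose view is $v_r$.

{\bf Lemma 3}~Let $v_0,\dots,v_m$ be a split chain in $\Gamma_k$ and let $0\leq s\leq k$. There are indices $0=r_0<r_1<\dots<r_q\leq m$ with $q\geq D_s$ such that
\begin{equation}\label{pieces}
\bigcap_{r=r_{l-1}}^{r_l}I_r(s)=\emptyset,\quad l=1,\dots,q.
\end{equation}
Consequently $D_k\geq D_sD_{k-s}$, and the supremum in \dref{cap} is also the limit as $L\to\infty$.

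{\bf Proof}~Given $r_{l-1}$, let $r_l$ be the least index satisfying \dref{pieces}, and stop when there is none. Put $r_{q+1}=m+1$. For each $l=0,\dots,q$, some agent $j_l$ belongs to all $I_r(s)$ with $r_l\leq r<r_{l+1}$. Each of these views $v_r$ contains an $s$-step view of $(j_l,s)$. Since consecutive views come from one signal, this $s$-step view is the same for all these $r$. Denote it by $v'_l$.

The views $v'_{l-1}$ and $v'_l$ are adjacent in $\Gamma_s$, because they are contained in $v_{r_l-1}$ and $v_{r_l}$. Moreover, $O(v'_l)\subseteq O(v_r)$ for $r_l\leq r<r_{l+1}$. Hence $v'_0,\dots,v'_q$ is a split chain, and $q\geq D_s$.

By \dref{pieces} and shift invariance, the last $k-s$ steps of $v_{r_{l-1}},\dots,v_{r_l}$ form a split chain in $\Gamma_{k-s}$. Thus $m\geq qD_{k-s}$. The last assertion follows from Fekete's lemma for the superadditive sequence $\ln D_L$.
\hfill $\blacksquare$

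{\bf Remark 2}~If the union graph over any $\ell$ consecutive slots is rooted, then $D_{(N-1)\ell}\geq2$ by Lemma 2, so that $\mathcal{C}\geq\ln2/((N-1)\ell h)$. Conversely, $D_L\geq2$ implies that every union over $L$ consecutive slots is rooted. Positive capacity is therefore the classical uniform joint spanning tree condition. If one fixed agent is a root of all the unions over $\ell$ slots, then it belongs to every origin for $L=(N-1)\ell$, and $\mathcal{C}=\infty$. This covers jointly connected leader-follower networks and undirected networks. A finite positive capacity arises only when the root can move.

\section{Robust Consensus over Directed Switching Graphs}

Consider $N$ agents with the dynamics
\begin{equation}\label{sys}
\dot{x}_i=Ax_i+Bu_i+w_i,\qquad w_i=Bf_i+\omega_i,
\end{equation}
where $x_i\in\mathbf{R}^n$ is the state, $u_i$ is the input, $f_i$ is a matching uncertainty, and $\omega_i$ is a non-matching disturbance. Until Section 5, $f_i$ and $\omega_i$ are arbitrary locally bounded measurable signals. No bound on them is known to the agents. Let $\alpha$ be the largest real part of an eigenvalue of $A$, and put
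$$F=e^{Ah},\quad \rho=e^{\alpha h},\quad \Delta(t)=\max_{i,j}\|x_i(t)-x_j(t)\|.$$
If $\alpha<0$, then $u_i=0$ solves all problems below. We assume $\alpha\geq0$ throughout.

A \emph{protocol} is a deterministic causal control law under which the closed loop has a unique solution on $[0,\infty)$. It is \emph{admissible} if, without measurement noise, it satisfies the following two assumptions.

{\bf Assumption 1}~The state $x_i(kh)$ depends only on the $k$-step view $v$ of $(i,k)$, on $x_j(0)$ for $j\in O(v)$, and on the restriction of $w_j$ to slot $s$ for the ancestors $(j,s)$ of $(i,k)$ with $s<k$.

{\bf Assumption 2}~Adding one and the same signal to all $w_i$ leaves all inputs unchanged.

Assumption 1 expresses that information travels only along edges, and Assumption 2 that only relative states are measured. Both hold if each agent measures $x_i-x_j$ for its current neighbors, continuously and exactly, and receives arbitrary messages from them. Gains and memory are unrestricted, and the design may depend on $N$ and $\mathcal{S}$.

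Let $d(t)$ be the largest norm of the disturbances $w_i(t)$ and of the measurement noises at time $t$. A protocol achieves \emph{robust consensus} on $\mathcal{S}$ if there are $c,\mu>0$ such that
\begin{equation}\label{iss}
\begin{aligned}
&\Delta(t)+\max_i\|u_i(t)\|\\
&\qquad\leq ce^{-\mu t}\Delta(0)+c\sup_{0\leq s\leq t}e^{-\mu(t-s)}d(s)
\end{aligned}
\end{equation}
for all $t\geq0$, all $\sigma\in\mathcal{S}$, and all initial states, disturbances and noises. Bounded disturbances then give bounded errors and inputs, and vanishing disturbances give consensus.

{\bf Theorem 1}~An admissible protocol achieving robust consensus on a network class $\mathcal{S}$ exists if and only if $(A,B)$ is stabilizable and
\begin{equation}\label{cond}
\alpha<\mathcal{C}(\mathcal{S}).
\end{equation}
Moreover, for stabilizable $(A,B)$ there is one admissible protocol, depending only on $A$, $B$ and $h$, that achieves robust consensus for every $N$ and every class satisfying \dref{cond}.

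Stabilizability is necessary because no input affects the difference between the uncontrollable modes of two agents. The rest of Theorem 1 follows from Theorems 2 and 3 below.

\subsection{A Limitation on All Protocols}

Let $(A,B)$ be stabilizable. Choose an eigenvalue $\lambda$ with ${\rm Re}\,\lambda=\alpha$ and a unit row vector $\zeta$ with $\zeta A=\lambda\zeta$, taking $\zeta$ real if $\lambda$ is real. Then $\zeta B\neq0$, and hence
$$b_0=\min_\theta\int_0^h\|{\rm Re}(e^{{\rm i}\theta+\lambda t}\zeta B)\|\,dt>0,$$
where $\theta=0$ if $\lambda$ is real, and $\theta$ ranges over $[0,2\pi]$ otherwise.

{\bf Theorem 2}~Suppose that $(A,B)$ is stabilizable and $\mathcal{C}=\mathcal{C}(\mathcal{S})<\infty$. Fix an admissible protocol, the initial states and $\varepsilon>0$. Let $M$ be the supremum of $\Delta(kh)$ over all $k$, all $\sigma\in\mathcal{S}$ and all $f_i$ with $\|f_i(t)\|\leq\varepsilon$, where $\omega_i=0$ and there is no noise. If $\alpha\geq\mathcal{C}$, then $M=\infty$. If $\alpha<\mathcal{C}$, then
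\begin{equation}\label{lower}
M\geq\frac{\varepsilon b_0}{2(e^{\mathcal{C}h}-e^{\alpha h})}.
\end{equation}

{\bf Proof}~Assume that $M<\infty$. Fix $k\geq1$ and a split chain $v_0,\dots,v_m$ in $\Gamma_k$ with $m=D_k$. We construct disturbances that grow along the chain, while differing little between agents at any one position.

For each $s=0,\dots,k-1$, take the indices $r_l$ of Lemma 3, and write $q_s\geq D_s$ for the corresponding $q$. For $0\leq r\leq m+1$, let $\varphi^r_j(s)$ be the number of $l\in\{1,\dots,q_s\}$ such that
\begin{equation}\label{phi}
r>r_{l-1}\quad\text{and}\quad j\notin\bigcap_{p=r_{l-1}}^{r-1}I_p(s).
\end{equation}
These numbers have three properties.

i) $\varphi^0_j(s)=0$ and, by \dref{pieces}, $\varphi^{m+1}_j(s)=q_s$.

ii) If $j\in I_r(s)$, then $\varphi^{r+1}_j(s)=\varphi^r_j(s)$. Indeed, for $r\leq r_{l-1}$ condition \dref{phi} fails at both $r$ and $r+1$. For $r>r_{l-1}$, intersecting with $I_r(s)$ does not affect the membership of $j$.

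iii) For fixed $r$ and $s$, the oscillation of $\varphi^r_j(s)$ over $j$ is at most one. Indeed, \dref{phi} can depend on $j$ only if $r_{l-1}<r\leq r_l$, which holds for at most one $l$.

Let $\psi(t)$ be the unit vector in the direction of ${\rm Re}(e^{\lambda(kh-t)}\zeta B)^T$, or zero where this vector vanishes. Define the disturbance $f^r$ by
$$f^r_j(t)=\varepsilon\varphi^r_j(s)\psi(t)\quad\text{for $t$ in slot $s<k$},$$
and by zero afterwards. Let $X_r(f)$ be the state at time $kh$ of the owner of $v_r$, under the disturbance $f$ and a signal producing $v_r$. This is well defined by Assumption 1. By the same assumption and ii),
$$X_r(f^{r+1})=X_r(f^r),\quad r=0,\dots,m.$$
By iii), $f^r$ is the sum of a signal common to all agents and a disturbance bounded by $\varepsilon$. The common signal does not affect $\Delta$, by Assumption 2. As one signal produces both $v_{r-1}$ and $v_r$, we get
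$$\|X_r(f^r)-X_{r-1}(f^r)\|\leq M,\quad r=1,\dots,m.$$
Summing along the chain gives $\|X_m(f^{m+1})-X_0(0)\|\leq mM$. The same chain without disturbances gives $\|X_m(0)-X_0(0)\|\leq mM$. Therefore
\begin{equation}\label{tele}
\|X_m(f^{m+1})-X_m(0)\|\leq2MD_k.
\end{equation}

On the other hand, $f^{m+1}$ is common to all agents by i), so it leaves the inputs unchanged. Thus
\begin{equation}\label{drift}
\begin{aligned}
&{\rm Re}\,\zeta[X_m(f^{m+1})-X_m(0)]\\
&\quad=\varepsilon\sum_{s=0}^{k-1}q_s\int_{sh}^{(s+1)h}\|{\rm Re}(e^{\lambda(kh-t)}\zeta B)\|\,dt\\
&\quad\geq\varepsilon b_0S_k,\qquad S_k\triangleq\sum_{s=0}^{k-1}D_s\rho^{k-1-s}.
\end{aligned}
\end{equation}
By \dref{tele} and \dref{drift}, $M>0$ and $D_k\geq\kappa S_k$ for all $k\geq1$, where $\kappa=\varepsilon b_0/(2M)$. Since $S_1=1$ and
$$S_{k+1}=\rho S_k+D_k\geq(\rho+\kappa)S_k,$$
we obtain $D_k\geq\kappa(\rho+\kappa)^{k-1}$. Hence $e^{\mathcal{C}h}\geq\rho+\kappa$, which proves both assertions.
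\hfill $\blacksquare$

{\bf Remark 3}~On a fixed graph, the residual error caused by matching uncertainties can be made arbitrarily small \cite{LDL}. By \dref{lower}, this is impossible on any class of finite capacity. Note that the proof places no requirement on the trajectory on which the agents agree.

\subsection{Fully Distributed Adaptive Consensus Protocol}

The agents now have distinct labels and a common clock. At the instant $kh$, agent $i$ measures only the aggregated relative state
$$z_i[k]=\sum_{j=1}^Na_{ij}(k)(x_i[k]-x_j[k])+\text{noise},$$
where $x_i[k]=x_i(kh)$. In the first half of each slot, the agents forward their records, which consist of views, measurements and past inputs. In the second half, they apply their inputs. The input of agent $i$ in slot $k-1$ may thus use the $k$-step view of $(i,k)$, together with the measurement and the input of agent $j$ in slot $s-1$ for every ancestor $(j,s)$ with $1\leq s<k$.

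We may assume that $(A,B)$ is controllable and that no eigenvalue of $A$ has negative real part. To see this, bring $A$ to block diagonal form with a Hurwitz block and a block of this kind, and apply the protocol to the latter. Differences between the remaining components obey a stable equation driven by $u_i-u_j$ and $w_i-w_j$. They inherit \dref{iss} with other constants.

For any desired increment $g_i[k]\in\mathbf{R}^n$, apply
\begin{equation}\label{steer}
\begin{aligned}
u_i(t)&=B^Te^{A^T((k+1)h-t)}W_c^{-1}g_i[k],\\
W_c&=\int_0^{h/2}e^{As}BB^Te^{A^Ts}\,ds,
\end{aligned}
\end{equation}
in the second half of slot $k$, and zero in the first half. Without disturbances, this gives $x_i[k+1]=Fx_i[k]+g_i[k]$.

The increments will make the vectors $F^{-k}x_i[k]$ follow an averaging rule that contracts faster than $\rho^{-k}$. Each agent computes its weights from the part of $\Gamma_L$ that it has observed. We describe the weights, the adaptation and the control law in turn.

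\emph{Weights.} Let $\Gamma$ be a finite graph of $L$-step views. Let $\nu$ be the number of labels in the union of their origins, and put $R=8\nu\rho^L$. Call $\Gamma$ \emph{good} if it has no split chain of length less than $R$. Subgraphs of a good graph are good, and adjacent views of a good graph have intersecting origins.

For a good graph and each of its $\nu$ labels $j$, let $\delta_j(v)$ be the smaller of $R$ and the distance in $\Gamma$ from $v$ to the set $\{v':j\notin O(v')\}$. The distance is infinite if that set cannot be reached. Define
\begin{equation}\label{wts}
p_j(v)=\frac{\delta_j(v)}{\delta(v)},\qquad\delta(v)=\sum_j\delta_j(v).
\end{equation}

{\bf Lemma 4}~The weights \dref{wts} form a probability vector supported on $O(v)$. If $v$ and $v'$ are at distance at most two in $\Gamma$, then $\sum_j|p_j(v)-p_j(v')|\leq\rho^{-L}$.

{\bf Proof}~Clearly $\delta_j(v)=0$ for $j\notin O(v)$. We claim that $\delta(v)\geq R/2$. This is immediate if some $\delta_j(v)$ equals $R$. Otherwise, for each $j$ in turn, walk from $v$ to a nearest view whose origin omits $j$, and back. The result is a split chain of length $2\delta(v)$, which proves the claim. Since $|\delta_j(v)-\delta_j(v')|\leq2$, we have
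$$\sum_j|p_j(v)-p_j(v')|\leq\frac{2}{\delta(v)}\sum_j|\delta_j(v)-\delta_j(v')|\leq\frac{8\nu}{R},$$
and $8\nu/R=\rho^{-L}$.
\hfill $\blacksquare$

\emph{Adaptation.} For an event $E$, let $\Gamma_L(E)$ be the graph of the $L$-step views of the ancestors of $E$ at times at least $L$. Two views are joined if they belong to simultaneous ancestors, with loops included. This is a subgraph of $\Gamma_L$ that the agent can compute from its own record. Let $L(E)$ be the least $L\geq1$ for which $\Gamma_L(E)$ is good. It exists because $\Gamma_L(E)$ is empty for large $L$. Write $\Gamma(E)=\Gamma_{L(E)}(E)$.

The \emph{rank} of $E$ is the pair formed by $L(E)$ and the number of edges of $\Gamma(E)$, including loops. Ranks are ordered lexicographically. If $E'$ is an ancestor of $E$, then $\Gamma_L(E')\subseteq\Gamma_L(E)$ for every $L$. It follows that
\begin{equation}\label{mono}
\begin{aligned}
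&{\rm rank}(E')\leq{\rm rank}(E),\\
&\text{and equality implies }\Gamma(E')=\Gamma(E).
\end{aligned}
\end{equation}

Let $E=(i,k)$ with $k\geq1$, let $L=L(E)$, and let $I(s)$ be the set of $j$ such that $(j,s)$ is an ancestor of $E$. Call $E$ \emph{ready} if there is an integer $r\geq1$ with
\begin{equation}\label{ready}
k\geq(r+1)L,\quad I(k-rL)=I(k-(r+1)L).
\end{equation}
The sets $I(s)$ can only grow as $s$ decreases. Hence the least such $r$ is at most $N$, and $E$ is ready whenever $k\geq(N+1)L$.

The \emph{averaging rule} assigns a value $y(i,k)$ to $E$ as follows.
\begin{itemize}
\item[(a)] If $E$ is ready and some ancestor $(j,k-L)$ has smaller rank than $E$, choose one of least rank, breaking ties by label, and set $y(i,k)=y(j,k-L)$.
\item[(b)] If $E$ is ready, (a) does not apply, and $L$ divides $k$, set $y(i,k)=\sum_jp_j(v)y(j,k-L)$. Here $v$ is the $L$-step view of $E$, and the weights are computed in $\Gamma(E)$.
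\item[(c)] Otherwise, set $y(i,k)=y(i,k-1)$.
\end{itemize}
For a given signal, this is a linear recursion. Case (a) is needed because the agents may never come to agree on $L(E)$ or $\Gamma(E)$: an agent that is upstream of another may never learn what the latter has observed. The rule makes the better informed agent follow the less informed one. A similar deference appears in the MinMax algorithms of \cite{CM}, whose convergence time is not bounded. Here we need a uniform rate from every starting time.

Under \dref{cond}, Lemma 3 provides an integer $L_*\geq1$ with $D_{L_*}\geq8N\rho^{L_*}$. This integer is used only in the analysis. The graph $\Gamma_{L_*}$ is good. Hence $L(E)\leq L_*$ for all events, and any two events at a time $k\geq L_*$ have a common ancestor at time $k-L_*$.

{\bf Lemma 5}~Suppose that \dref{cond} holds, and let $\gamma=2^{-1/L_*}/\rho$. There is a constant $c$, depending only on $N$, $L_*$ and $\rho$, with the following property. Let $\sigma\in\mathcal{S}$ and $s\geq0$. Suppose that $y$ takes values in $[0,1]$ up to time $s$ and obeys the averaging rule afterwards. Then the oscillation $W(k)$ of $y$ over the events with times in $[k-L_*,k]$ satisfies $W(k)\leq c\gamma^{k-s}$ for all $k\geq s$.

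{\bf Proof}~Each new value is a convex combination of values at most $L_*$ steps old. Thus $W(s)\leq1$, and $W$ is nonincreasing from time $s$ on. Put $s'=\max\{s,(N+1)L_*\}$, so that all events from time $s'$ on are ready.

Let $[a,b]$, with $a\geq s'$, be an interval of integers on which the rank of each agent is constant. We claim that
\begin{equation}\label{quiet}
W(b)\leq\gamma^{b-a-6L_*}W(a).
\end{equation}
Since $\gamma<1$, we may assume that $b-a\geq6L_*$.

Let $K$ be the set of agents of least rank on $[a,b]$. By \dref{mono}, within this interval all ancestors of events of $K$ are again events of $K$. Any two events at time $b$ have a common ancestor at time $b-L_*$. By \dref{mono} again, all agents of $K$ therefore use the same length $L_0$ and the same graph $\Gamma$ throughout $[a,b]$. Take $a+L_*\leq k\leq b-L_*$, and distinguish two cases.

i) $i\in K$. Case (a) does not apply, so agent $i$ keeps its value unless $L_0$ divides $k$. If $L_0$ divides $k$, it averages values of $K$ at time $k-L_0$. Let $i'\in K$. The events $(i,k+L_*)$ and $(i',k+L_*)$ have a common ancestor $(j,k)$. The $L_0$-step view of $(j,k)$ is adjacent to that of $(i,k)$ in $\Gamma(i,k+L_*)$, and to that of $(i',k)$ in $\Gamma(i',k+L_*)$. Both graphs equal $\Gamma$. Hence the views of $(i,k)$ and $(i',k)$ are at distance at most two in $\Gamma$. By Lemma 4, the oscillation over $K$ at time $k$ is at most $\frac12\rho^{-L_0}\leq\gamma^{L_0}$ times that at time $k-L_0$.

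ii) $i\notin K$. Let $L$ be the length used by agent $i$ on $[a,b]$. The event $(i,k+L_*)$ shares an ancestor $(j,k)$ with a simultaneous event of $K$, so $j\in K$. The $L$-step views of $(i,k)$ and $(j,k)$ are adjacent in the good graph $\Gamma(i,k+L_*)$. These two events therefore have a common ancestor at time $k-L\geq a$, which is an event of $K$. Consequently case (a) applies to $(i,k)$, and $y(i,k)$ is a value of $K$ at time $k-L$.

Let $H(k)$ be the convex hull of the values of $K$ at time $k$. Let $k_0<a+2L_*$ be the first multiple of $L_0$ that is at least $a+L_*$. The length of $H(k_0)$ is at most $W(a)$. By i), the intervals $H(k)$ are nested for $k_0\leq k\leq b-L_*$ and shrink by the factor $\gamma^{L_0}$ every $L_0$ steps. Thus $H(b-3L_*)$ has length at most $\gamma^{b-a-6L_*}W(a)$. By i) and ii), it contains all values with times in $[b-2L_*,b-L_*]$. Since $W(b)\leq W(b-L_*)$, this proves \dref{quiet}.

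The number $Q$ of possible ranks is bounded in terms of $N$ and $L_*$, and the rank of each agent is nondecreasing. Any interval $[s',k]$ can therefore be partitioned into at most $NQ$ intervals on which all ranks are constant. Applying \dref{quiet} to each gives
$$W(k)\leq\gamma^{k-s'-NQ(6L_*+1)}.$$
This bound is trivial for $s\leq k<s'$. As $s'-s\leq(N+1)L_*$, the lemma follows.
\hfill $\blacksquare$

\emph{Control law.} Consider $E=(i,k)$ with $L=L(E)$. In case (c), set $g_i[k-1]=0$. In cases (a) and (b), write the rule as $y(i,k)=\sum_j\pi_jy(j,k-L)$. Take the least $r$ in \dref{ready}, and put
$$a=k-(r+1)L,\qquad U=I(a)=I(a+L).$$
Note that $I(k-L)\subseteq U$. In the slots $a\leq s<a+L$, all neighbors of agents in $U$ lie in $U$. Let $\mathcal{L}_U(s)$ be the Laplacian of the subgraph induced by $U$, and let $\bar{\mathcal{L}}=\sum_{s=a}^{a+L-1}\mathcal{L}_U(s)$. Denote the forced response from time $a$ by
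$$\chi_j[s]=\sum_{l=a}^{s-1}F^{s-1-l}g_j[l].$$
With the subscript $U$ denoting stacking over $U$, agent $i$ computes
\begin{equation}\label{est}
\begin{aligned}
\hat{x}_U=\sum_{s=a}^{a+L-1}&(\bar{\mathcal{L}}^\dagger\otimes F^{a-s})\\
&\times\big(z_U[s]-(\mathcal{L}_U(s)\otimes I_n)\chi_U[s]\big)
\end{aligned}
\end{equation}
and applies \dref{steer} with
\begin{equation}\label{ctrl}
\begin{aligned}
g_i[k-1]=&\sum_j\pi_j\big(F^{k-a}(\hat{x}_j-\hat{x}_i)+F^L\chi_j[k-L]\big)\\
&-F\chi_i[k-1].
\end{aligned}
\end{equation}
All data in \dref{est} and \dref{ctrl} belong to ancestors of $E$ at times before $k$, and are thus available.

{\bf Theorem 3}~Suppose that $(A,B)$ is stabilizable. The protocol \dref{steer}, \dref{est}, \dref{ctrl} achieves robust consensus for every $N$ and every network class satisfying \dref{cond}.

{\bf Proof}~For an event at time $k$, let $O(d)$ denote a term bounded by a constant times the supremum of $d(t)$ over the last $(N+1)L_*$ slots before $kh$. All constants depend only on $A$, $B$, $h$, $N$ and $L_*$.

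Consider case (a) or (b). For $j,j'\in U$, the events $(j,a+L)$ and $(j',a+L)$ are ancestors of $E$. Their views are adjacent in the good graph $\Gamma(E)$, so they have a common ancestor at time $a$. Hence the union graph on $U$ over the slots $a,\dots,a+L-1$ is rooted. By Lemma 1,
$$\bar{\mathcal{L}}^\dagger\bar{\mathcal{L}}=I_{|U|}-\tfrac{1}{|U|}\mathbf{1}\mathbf{1}^T.$$
Only finitely many matrices $\bar{\mathcal{L}}$ can occur, and $k-a\leq(N+1)L_*$. For $a\leq s\leq k$ we have
$$x_j[s]=F^{s-a}x_j[a]+\chi_j[s]+O(d).$$
Inserting this into \dref{est} gives $\hat{x}_j-\hat{x}_i=x_j[a]-x_i[a]+O(d)$. Then \dref{ctrl} yields
$$x_i[k]=\sum_j\pi_jF^Lx_j[k-L]+\eta_i[k],\quad\eta_i[k]=O(d).$$
In case (c) we have $x_i[k]=Fx_i[k-1]+\eta_i[k]$, again with $\eta_i[k]=O(d)$. In all cases, $F^{-k}x_i[k]$ obeys the averaging rule with the forcing term $F^{-k}\eta_i[k]$.

Let $y^{j,s}$ equal one at $(j,s)$, vanish at all other events up to time $s$, and obey the rule afterwards. Put $\eta_j[0]=x_j[0]-x_1[0]$. The rule preserves constants and its coefficients depend only on $\sigma$. Superposition therefore gives
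$$x_i[k]=F^kx_1[0]+\sum_{s=0}^k\sum_{j=1}^Ny^{j,s}(i,k)F^{k-s}\eta_j[s].$$
The vector $Fx_i[k-1]$ has the same expression with $y^{j,s}(i,k-1)$ in place of $y^{j,s}(i,k)$. By Lemma 5, both $\Delta(kh)$ and $\|x_i[k]-Fx_i[k-1]\|$ are at most
\begin{equation}\label{conv}
cN\sum_{s=0}^k\gamma^{k-s}\|F^{k-s}\|\max_j\|\eta_j[s]\|.
\end{equation}
The spectral radius of $F$ is $\rho$, and $\gamma\rho<1$. So $\gamma^k\|F^k\|\leq c'e^{-2\mu kh}$ for some $c',\mu>0$, and \dref{conv} is bounded by the right-hand side of \dref{iss} at $t=kh$, with a suitable constant. The same holds for $g_i[k-1]=x_i[k]-Fx_i[k-1]+O(d)$. Since $g_i[k-1]$ does not depend on the disturbances after $(k-1)h$, these may be set to zero when bounding it. Finally, \dref{steer} and \dref{sys} extend the estimates to the interior of each slot, which proves \dref{iss}.
\hfill $\blacksquare$

{\bf Remark 4}~The protocol uses no information on $N$, the class, its connectivity period or the size of the uncertainties. The rank plays the role of the adaptive gain in \cite{LDL,LWDR}. As it is driven by the observed graphs and not by the consensus error, disturbances cannot make it drift. An agent that never has a neighbor applies $u_i=0$, by induction from \dref{ctrl}. A leader with an unknown bounded input is thus covered by regarding that input as $f_i$. On the other hand, the records grow with time and the constants in \dref{iss} may be very large. Theorem 3 establishes what is achievable; a much lighter protocol is given next.

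\section{Robust Consensus over Jointly Rooted Graphs}

In this section the switching instants need not lie on a grid. Let $\mathcal{J}(N,T,\tau_d)$ be the set of right-continuous, piecewise constant graph signals on $N$ nodes that have dwell time at least $\tau_d>0$ and whose union over every interval $[t,t+T)$ is rooted.

\subsection{A Protocol without Communication}

Each agent now measures the relative states of its current neighbors, without their labels, at the instants $kh$. No messages are sent. The midpoint algorithm of \cite{CFN} would require the agents to transmit the extreme values they have seen. Here they display these values by moving back and forth between them.

Choose $h\leq\tau_d/2$ and a frame length $\tau=mh$, with $m$ an integer, such that $\alpha\tau<\ln2$. Make the reduction of Section 3.2. Using a real Jordan form with small off-diagonal blocks, we may write $A=J+A_0$, where $J$ is skew-symmetric, $JA_0=A_0J$, and $\|A_0\|_\infty\tau<\ln2$. In the frame starting at $t_0\in\{0,\tau,2\tau,\dots\}$, use the coordinates
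$$y_i[k]=e^{-Akh}e^{-Jt_0}x_i(t_0+kh),\quad k=0,\dots,m.$$
They are constant under free motion. The transformations and their inverses are bounded uniformly over all frames.

Agent $i$ stores its commanded displacement $s_i[k]$ and two vectors $\underline{s}_i$ and $\overline{s}_i$. All three are reset to zero at the start of each frame. At the sample $k=0,\dots,m-1$, it forms
$$s_i[k]+y_j[k]-y_i[k]$$
for each current neighbor $j$. It replaces $\overline{s}_i$ by the entrywise maximum of $\overline{s}_i$ and these vectors, and $\underline{s}_i$ by the corresponding minimum. It then sets
\begin{equation}\label{sweep}
s_i[k+1]=\begin{cases}
\overline{s}_i,&k<m-1,\ k\text{ even},\\
\underline{s}_i,&k<m-1,\ k\text{ odd},\\
\frac12(\underline{s}_i+\overline{s}_i),&k=m-1,
\end{cases}
\end{equation}
and uses \dref{steer} to move $y_i$ by $s_i[k+1]-s_i[k]$.

{\bf Theorem 4}~Suppose that $(A,B)$ is stabilizable. The protocol \dref{sweep} achieves robust consensus on $\mathcal{J}(N,T,\tau_d)$ whenever $(N-1)(T+4h)\leq\tau$, and the constants in \dref{iss} depend only on $A$, $B$, $h$ and $\tau$. In particular, robust consensus is achievable for every $\tau_d>0$ if
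\begin{equation}\label{suff}
\alpha(N-1)T<\ln2.
\end{equation}

{\bf Proof}~First consider a frame without disturbances or noise. Let $\mathcal{B}_i[k]$ be the box $y_i[0]+[\underline{s}_i,\overline{s}_i]$ just before sample $k$. These boxes increase with $k$ and stay in the smallest box $\mathcal{B}$ containing all $y_j[0]$. For $k<m$, the point $y_j[k]$ is the upper corner of $\mathcal{B}_j[k]$ if $k$ is odd, and the lower corner if $k$ is even. Hence, if the edge $j\to i$ is present at the samples $k$ and $k+1<m$, then
\begin{equation}\label{box}
\mathcal{B}_j[k]\subseteq\mathcal{B}_i[k+2].
\end{equation}

The frame contains $N-1$ consecutive intervals of length $T+4h$. The union graph over the middle part, of length $T$, of each interval is rooted. Since $\tau_d\geq2h$, every edge of this union is present at two consecutive samples of that interval. By \dref{box} and Lemma 2, any two final boxes contain a common point $y_l[0]$.

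Consider one coordinate. Let $[\underline{b},\overline{b}]$ be the corresponding side of $\mathcal{B}$, and let $p$ be the coordinate of the common point. The midpoints of both boxes lie in $[(\underline{b}+p)/2,(\overline{b}+p)/2]$. Thus $\max_{i,j}\|y_i-y_j\|_\infty$ is at least halved over the frame.

Maxima and minima are $1$-Lipschitz in the maximum norm, whatever the number of arguments. By induction over the $m$ samples, disturbances and noise change every variable of the frame by at most a constant times the supremum of $d$ over the frame, and the constant does not depend on $N$.

The initial coordinates of the next frame are $e^{A_0\tau}y_i[m]$. Let $Y_r$ be the value of $\max_{i,j}\|y_i[0]-y_j[0]\|_\infty$ in frame $r$. We have shown that
$$Y_{r+1}\leq\tfrac12e^{\|A_0\|_\infty\tau}Y_r+c\sup_{r\tau\leq t\leq(r+1)\tau}d(t),$$
where the coefficient of $Y_r$ is less than one. Within frame $r$, the displacements, the inputs and $\Delta$ are bounded by a constant times the sum of $Y_r$ and the supremum of $d$ over the elapsed part of the frame. This gives \dref{iss}. Under \dref{suff}, a suitable $\tau$ exists for all small $h$.
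\hfill $\blacksquare$

\subsection{Near Optimality of the Protocol}

The next result shows that messages, labels, continuous measurements and high gains can improve on \dref{suff} only marginally.

{\bf Theorem 5}~Suppose that $(A,B)$ is stabilizable, $N\geq3$, $T\geq2N\tau_d$, and
\begin{equation}\label{nec}
\alpha(N-2)(T-N\tau_d)\geq\ln2.
\end{equation}
Consider any protocol that is admissible for slots of length $\tau_d$. For all initial states and every $\varepsilon>0$, there are a signal in $\mathcal{J}(N,T,\tau_d)$ and matched disturbances with $\|f_i(t)\|\leq\varepsilon$ such that $\limsup_{t\to\infty}\Delta(t)=\infty$.

{\bf Proof}~Put $h=\tau_d$, and let $\mathcal{S}$ consist of the signals in $\mathcal{J}(N,T,\tau_d)$ that are constant on slots. We bound its capacity by a variant of the construction in \cite{FNS}. Let $\ell=\lfloor T/h\rfloor-N+1$. Then $\ell\geq N-1$ and $\ell h>T-Nh$.

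For two agents $i\neq j$, list the others in increasing order as $k_1,\dots,k_{N-2}$. An $(i,j)$-\emph{round} consists of $\ell$ slots. The first $N-3$ slots carry the single edges
$$k_{N-3}\to k_{N-2},\ \dots,\ k_1\to k_2,$$
in this order. The next slot carries $i\to k_1$ and $j\to k_1$. The one after it carries $i\to j$, and the rest are empty. The union over a round is rooted at $i$. In a concatenation of rounds, every interval of length $T$ contains the $N-1$ nonempty slots of some round. All such concatenations therefore belong to $\mathcal{S}$.

An $(i,j)$-\emph{epoch} consists of $N-2$ successive $(i,j)$-rounds. Agent $i$ has no neighbor during it. Append an $(i,j)$-epoch or a $(j,i)$-epoch to the same past. After round $r$, the agents $k_r,\dots,k_{N-2}$ have the same views in both cases. For $r=1$, this holds because only the last nonempty slot differs. The induction step holds because, in each round, $k_{p+1}$ hears from $k_p$ before $k_p$ hears anything. Thus $k_{N-2}$ has the same view at the end of both epochs.

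Now start from the chain in $\Gamma_0$ formed by the labels $1$ and $2$. Suppose that consecutive views $v,v'$ of the current chain have distinct owners $i,j$ and are produced by a concatenation of epochs. Extend this concatenation in the two ways above. We obtain a chain of length two: from $v$ extended by an epoch without neighbors, through the view of $k_{N-2}$, to $v'$ extended by an epoch without neighbors. These short chains fit together, and consecutive owners remain distinct. The two ends of the whole chain keep the origins $\{1\}$ and $\{2\}$. By induction, $D_{q(N-2)\ell}\leq2^q$ for all $q$. Lemma 3 and \dref{nec} now give
$$\mathcal{C}(\mathcal{S})\leq\frac{\ln2}{(N-2)\ell h}<\alpha.$$

By Theorem 2, $\Delta$ can be made arbitrarily large. To obtain a single trajectory, suppose that an initial part of a signal in $\mathcal{S}$ and of the disturbances has been fixed. Append one slot with the complete graph and no disturbance. Any signal of $\mathcal{S}$ may follow, and from this time on the closed loop again satisfies Assumptions 1 and 2 with fixed initial states. Theorem 2 provides a finite continuation along which $\Delta$ exceeds any given number. Repeating this for $1,2,3,\dots$ produces the required signal and disturbances.
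\hfill $\blacksquare$

{\bf Remark 5}~As $\tau_d\to0$, Theorems 4 and 5 confine the critical value of $\alpha$ to the interval
$$\Big[\frac{\ln2}{(N-1)T},\ \frac{\ln2}{(N-2)T}\Big].$$
A restriction to weak instability, as imposed in \cite{QY}, is therefore unavoidable for robust consensus on jointly rooted graphs. By Remark 2 and Theorem 3, no such restriction is needed on clocked undirected or leader-follower networks once messages are allowed.

\section{State-Dependent Matching Uncertainties}

We now return to the agents of \cite{LDL},
\begin{equation}\label{sys2}
\dot{x}_i=Ax_i+B[u_i+f_i(x_i,t)].
\end{equation}

{\bf Assumption 3}~Each $f_i$ is continuous, is locally Lipschitz in $x_i$, and satisfies $\|f_i(x_i,t)\|\leq\theta_i(1+\|x_i\|)$ for an unknown constant $\theta_i$.

As in \cite{LDL}, each agent may measure its own state, so Assumption 2 is dropped. Measurements are exact. To exclude the trivial solution of driving every agent to the origin, we require the following instead.

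{\bf Assumption 4}~All inputs vanish if the initial states coincide and there is no uncertainty.

A protocol achieves \emph{uniform consensus} on $\mathcal{S}$ if, for each $\theta>0$, $\Delta(t)\to0$ uniformly over all $\sigma\in\mathcal{S}$, all initial states with $\Delta(0)\leq\theta$, and all uncertainties with $\theta_i\leq\theta$.

Let agent $i$ run the model $\dot{\xi}_i=A\xi_i+B\hat{u}_i$ with $\xi_i(0)=x_i(0)$. The model states are included in the messages, and $\hat{u}_i$ is generated by applying the protocol of Theorem 3 to the models. For stabilizable $(A,B)$, choose $P>0$ with $AP+PA^T-2BB^T<0$, as in \cite{LDL}. Each agent tracks its model by nonlinear damping \cite{Kh}:
\begin{equation}\label{track}
u_i=\hat{u}_i-\big[1+e^t(1+\|x_i\|)^2\big]B^TP^{-1}(x_i-\xi_i).
\end{equation}

{\bf Theorem 6}~Suppose that Assumption 3 holds. A protocol satisfying Assumptions 1 and 4 and achieving uniform consensus of \dref{sys2} on $\mathcal{S}$ exists if and only if $(A,B)$ is stabilizable and $\alpha<\mathcal{C}(\mathcal{S})$. In this case, the fully distributed protocol \dref{track} is such a protocol, and $\Delta$ decays exponentially.

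{\bf Proof}~For sufficiency, let $\tilde{x}_i=x_i-\xi_i$ and $V_i=\tilde{x}_i^TP^{-1}\tilde{x}_i$, and put $q_i=(1+\|x_i\|)\|B^TP^{-1}\tilde{x}_i\|$. By the choice of $P$, there is $\mu_0>0$ such that
$$\dot{V}_i\leq-\mu_0V_i-2e^tq_i^2+2\theta_iq_i\leq-\mu_0V_i+\tfrac12\theta_i^2e^{-t}.$$
Since $V_i(0)=0$, the solutions exist for all $t$, and $\|\tilde{x}_i\|$ is at most $\theta_i$ times a fixed decaying exponential. The models are undisturbed, so they reach consensus exponentially and uniformly by Theorem 3. Assumption 1 holds by construction. If the initial states coincide and $f_i=0$, then $\hat{u}_i=0$ by \dref{iss} and $\tilde{x}_i=0$, which gives Assumption 4.

For necessity, take $f_i=0$. Stabilizability follows as before. Choose $k\geq1$ such that $\Delta(kh)\leq\frac12$ whenever $\sigma\in\mathcal{S}$ and $\Delta(0)\leq1$. If $D_k=\infty$, there is nothing to prove. Otherwise take a split chain $v_0,\dots,v_m$ with $m=D_k$, and a unit vector $\bar{x}$ with $\|F^k\bar{x}\|=\|F^k\|$.

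Define initial conditions $x^0,\dots,x^{m+1}$ as follows. Let $x^0=0$. For $r\geq1$, let $x^r_j=0$ if $j\in O(v_0)\cap\dots\cap O(v_{r-1})$, and $x^r_j=\bar{x}$ otherwise. Then $x^r$ and $x^{r+1}$ agree on $O(v_r)$, and all components of $x^{m+1}$ equal $\bar{x}$. By Assumption 1, the owner of $v_r$ has the same state at time $kh$ for $x^r$ and $x^{r+1}$. For $x^r$, the states of the owners of $v_{r-1}$ and $v_r$ differ by at most $\frac12$. By Assumption 4, all states at time $kh$ equal $0$ for $x^0$ and $F^k\bar{x}$ for $x^{m+1}$. Summing along the chain gives $\rho^k\leq\|F^k\|\leq D_k/2$, and \dref{cap} yields $\alpha<\mathcal{C}(\mathcal{S})$.
\hfill $\blacksquare$

{\bf Remark 6}~Absolute state measurements thus do not move the threshold. If the growing factor $e^t$ in \dref{track} is replaced by a constant $1/\kappa$, the same calculation gives $\dot{V}_i\leq-\mu_0V_i+\kappa\theta_i^2/2$. The consensus error then converges to an adjustable residual set of size $O(\sqrt{\kappa})$, which is the type of conclusion obtained in \cite{LDL}.

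\section{Examples}

The following two examples evaluate the conditions explicitly.

{\bf Example 1}~Consider two agents $\dot{x}_i=\alpha x_i+u_i+f_i$ with $\alpha>0$ on a sampled network, as in Remark 1. At each sample, at least one of the two directed links works. The graph $\Gamma_1$ is a path through four views: agent 1 hears nothing, agent 2 hears agent 1, agent 1 hears agent 2, and agent 2 hears nothing. Hence $D_1=3$. Each further slot replaces an edge between views of the two agents by a path of three edges, so $D_k\leq3^k$. By Lemma 3, $D_k=3^k$ and $\mathcal{C}=(\ln3)/h$.

Robust consensus is thus achievable if and only if $\rho<3$. In that case Theorem 2 gives $M\geq\varepsilon b_0/(2(3-\rho))$, with $b_0=(\rho-1)/\alpha$. For comparison, let an agent that hears the other apply $g_i=\frac23\rho(x_j-x_i)$, following the two-agent rule of \cite{CFN}. Then
$$\Delta((k+1)h)\leq\tfrac{\rho}{3}\Delta(kh)+2\varepsilon b_0,$$
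so $M\leq6\varepsilon b_0/(3-\rho)$ for equal initial states. In this example, \dref{lower} gives the correct rate of divergence at the threshold.

{\bf Example 2}~Consider linearized inverted pendulums $\ddot{y}_i=9.81y_i+u_i+f_i$, for which $\alpha\approx3.132$. Let the graphs be jointly rooted with $T=10^{-2}$ and $\tau_d=10^{-5}$. With $h=5\times10^{-6}$ and $\tau=0.22044$, we have $\alpha\tau<0.691<\ln2$. By Theorem 4, the protocol \dref{sweep} achieves robust consensus for every $N\leq23$, without any messages. For $N=25$, the left-hand side of \dref{nec} exceeds $0.702$. By Theorem 5, no admissible protocol can then guarantee a bounded consensus error, however small the disturbances are.

\section{Conclusion}

Robust consensus of stabilizable linear agents over a class of directed switching graphs has been shown to be achievable exactly when the spectral abscissa is below the consensus capacity of the class. One fully distributed protocol attains this threshold for all classes, and the same threshold applies to state-dependent matching uncertainties. For large jointly rooted networks with short dwell times, the threshold is asymptotic to $\ln2/(NT)$ and can be approached without communication. Two questions remain open: the exact capacity of the jointly rooted class for each $N\geq3$, and whether the protocol of Theorem 3 can be replaced by one with bounded memory.

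\end{document}
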